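\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{\mathcal R}
\newcommand{\tr}{\operatorname{tr}}
\begin{document}

\title{Nonlinear Minkowski vacuum from the amplitude of a finite region}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It has been proposed that the Minkowski vacuum of quantum gravity can be read off the boundary amplitude of a large but finite spacetime region. We prove a corrected form of this proposal in four-dimensional general relativity, at leading order in $\hbar$ and without linearizing the field equations. The region is any smooth convex body of size $T$. Its boundary data are deformed in a few balls of unit radius, by a small amount independent of $T$. We show that the Euclidean Einstein equations have a solution with these data, and that the amplitude converges to a product of vacuum functionals, one for each ball. The error in the exponent is at most of order $1/T$, and this rate is optimal.

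The limit does not depend on the shape of the region. Its expansion in the number of gravitons converges, and begins with Kucha\v r's Gaussian. The corresponding data satisfy the nonlinear constraints and have vanishing Poincar\'e charges. The functional equals $e^{-m/16\pi G}$, where $m$ is the mass of a Ricci-flat half-space, and it is therefore maximal precisely on flat space.

The choice of boundary variables matters. We fix the conformal metric and a densitized mean curvature. If the boundary metric itself is fixed on a large sphere, as in the original proposal, the quadratic term of the exponent diverges.
\end{abstract}

\maketitle

\section{Introduction}

A background independent quantum theory of gravity assigns an amplitude $W$ to the data on the boundary of a finite region \cite{oeckl}. To do particle physics with this amplitude one must first find the Minkowski vacuum in it. Conrady, Doplicher, Oeckl, Rovelli and Testa \cite{cdort} suggested a way. Take a sphere or a cylinder of size $T$ in $\mathbb R^4$, keep its geometry frozen outside one or two small balls, and regard $W$ as a function of the geometry inside the balls. For large $T$, one ball should give the vacuum $|0_M\rangle$, and two balls should give $|0_M\rangle\otimes\langle 0_M|$. This is their relation between the covariant vacuum, which is $W$ itself, and the Minkowski vacuum. It underlies their spinfoam ansatz for $|0_M\rangle$.

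The argument in \cite{cdort} is an analogy with a free massive scalar, where the mass gap ensures convergence. Gravity has no gap, is nonlinear, and has constraints. It is not evident that the limit exists even in the saddle point approximation, or that there is a saddle point at all.

Much is known about the linearized theory. Its vacuum was found by Kucha\v r \cite{kuchar}. Hartle \cite{hartle} obtained it from the Euclidean integral over an asymptotically flat half-space, and Mattei, Rovelli, Speziale and Testa \cite{mattei} from the propagator between two infinite planes. Spinfoam calculations of graviton two- and three-point functions \cite{propagator} use finite regions, but take a semiclassical boundary state as input. A boundary state was extracted from the amplitude of one tetrahedron, in three dimensions, in \cite{livine}. Beyond the linear theory, tree-level graviton wavefunction coefficients have been studied as terms of a formal series; see for instance \cite{coefficients}. The complete leading-order ground state has been constructed for interacting scalar and Yang--Mills fields by Maitra, Marini and Moncrief \cite{mmm}, who raise the corresponding existence question for gravity, in the spatially closed case. We know of no construction of the nonlinear Minkowski vacuum of general relativity at this order, and of no proof that finite-region amplitudes converge to it.

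Here we give both. For deformations $\kappa_1,\dots,\kappa_N$ of the boundary data in $N$ unit balls, we prove that the saddle point amplitude obeys
\be
\frac{W_T[\kappa_1,\dots,\kappa_N]}{W_T[0,\dots,0]}
=\Psi_M[\kappa_1]\cdots\Psi_M[\kappa_N]\ e^{O(1/GT)} .
\label{intro}
\ee
The deformations have finite size and no symmetry. The functional $\Psi_M=e^{-S_M}$ is the same for all smooth convex regions, and we show that it has the properties required of the vacuum.

We use the boundary conditions of Liu, Santos and Wiseman \cite{lsw}. They interpolate between fixing the metric and fixing York's data \cite{york}, namely the conformal metric and the mean curvature. The first choice is not elliptic and the second is \cite{anderson,witten}; for this reason conformal data have recently been used to define states of finite gravitating regions \cite{bousso}. We shall see that on the sphere both extreme choices fail to produce the vacuum.

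Our results concern pure gravity with zero cosmological constant, and the saddle point connected to the flat region. This is the sum of all tree graphs. We make no claim about loops, other saddle points, or the convergence of a particular spinfoam sum.

\section{Local tools in general relativity}

\subsection{Boundary data}

Let $\R\subset\mathbb R^4$ be a compact convex region with smooth boundary $\Sigma$. Examples are the ball and the cylinder with rounded edges. Mark distinct points $z_1,\dots,z_N$ on $\Sigma$. Let $\R_T$ and $\Sigma_T$ be obtained by a dilation of factor $T$, which is always taken larger than a fixed $T_0$.

For a metric $g_{ab}$ on $\R_T$, let $\gamma_{ij}$ be the induced metric, $D_i$ its covariant derivative, and $K_{ij}$ the extrinsic curvature for the outward normal, with trace $K$ and traceless part $\tilde K_{ij}$. A bar denotes the value for the flat metric $\delta_{ab}$, whose unit normal is $n$. By convexity, $\bar K_{ij}\ge0$.

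Around $Tz_A$ choose Cartesian coordinates $x=(t,\vec x)$ in which the region is
\be
t\le -Tf_A(\vec x/T),\qquad f_A(0)=0,\quad \partial f_A(0)=0 .
\label{graph}
\ee
We use $\vec x$ as coordinates on this part of $\Sigma_T$. Fix $0<\alpha<1$, and let $\kappa_A$ be a symmetric tensor of H\"older class $C^{3,\alpha}$ on $\mathbb R^3$, vanishing for $|\vec x|\ge1$. Write $\kappa=(\kappa_1,\dots,\kappa_N)$, and let $\|\kappa\|$ be the largest of the $C^{3,\alpha}$ norms. The deformed three-metric is
\be
q=\bar\gamma+\kappa_1+\dots+\kappa_N .
\ee
We impose the boundary conditions
\be
\gamma_{ij}=e^{2\sigma}q_{ij},\qquad K=e^{-\mu\sigma}\bar K ,
\label{bc}
\ee
where the function $\sigma$ is free and $\mu$ is a constant. Equivalently, we fix the conformal class of $\gamma$ and the density $(\det\gamma)^{\mu/6}K$. These are the conditions of \cite{lsw}, with $\mu=6p$. They refer only to fields on $\Sigma_T$; flat space serves just to choose their values. York's data correspond to $\mu=0$. The formal limit $\mu\to\infty$ gives the condition $\gamma=q$ of \cite{cdort}.

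\subsection{The Hamilton function}

The action adapted to (\ref{bc}), for $\mu\ne3$, is \cite{lsw}
\be
I[g]=-\frac1{16\pi G}\int\sqrt g\,R-\frac{\Theta}{8\pi G}\oint\sqrt\gamma\,K,
\qquad \Theta=\frac{\mu-1}{\mu-3}.
\ee
Suppose that $g_T[\kappa]$ is a family of Ricci-flat metrics satisfying (\ref{bc}), with $g_T[0]=\delta$. We construct it below. With $\hbar=1$, the saddle point amplitude is defined by
\be
W_T[\kappa]/W_T[0]=e^{-S_T[\kappa]},\qquad S_T[\kappa]=I[g_T[\kappa]]-I[\delta].
\ee

We need the variation of $S_T$. Let $Q=\oint\sqrt\gamma K$. The usual variational formula for the action with $\Theta=1$ says that, along Ricci-flat metrics,
\be
\delta Q=-\frac12\oint\pi^{ij}\delta\gamma_{ij},\qquad
\pi^{ij}=\sqrt\gamma\,(K^{ij}-K\gamma^{ij}).
\label{BY}
\ee
Put
\[
Q_1=\oint\sqrt\gamma K\delta\sigma,\qquad
Q_2=\frac16\oint\sqrt\gamma Kq^{ij}\delta q_{ij},\qquad
Q_3=\oint\sqrt\gamma\,e^{2\sigma}\tilde K^{ij}\delta q_{ij}.
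\]
Then (\ref{BY}) reads $\delta Q=2Q_1+2Q_2-Q_3/2$. On the other hand, $\sqrt\gamma K=e^{(3-\mu)\sigma}\sqrt q\,\bar K$ gives $\delta Q=(3-\mu)Q_1+3Q_2$. Eliminating $Q_1$, we find $(\mu-1)\delta Q=2\mu Q_2-(\mu-3)Q_3/2$, that is
\be
\delta S_T=\frac1{16\pi G}\oint\Pi^{ij}\delta q_{ij},\qquad
\Pi^{ij}=\sqrt\gamma\,e^{2\sigma}\Big(\tilde K^{ij}-\frac{2\mu}{3(\mu-3)}K\gamma^{ij}\Big).
\label{variation}
\ee
Since $\delta q$ vanishes outside the unit balls, $S_T$ is determined by the solutions near those balls, although $I$ itself is of order $T^2$.

\subsection{Absence of zero modes}

Write $g=\delta+h$ and $\omega_b=\partial_ah_{ab}-\frac12\partial_bh_{aa}$. For arbitrary small $h$, define $\sigma$ by $e^{2\sigma}=\tr\gamma/\tr q$, with traces taken in $\bar\gamma$. Following \cite{anderson}, we write the gauge-fixed problem as $F_T(h,\kappa)=0$, where $F_T=(E,B,J)$ and
\be
\begin{aligned}
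E_{ab}&=-2R_{ab}[g]+2\nabla_{(a}\omega_{b)} &&\text{in }\R_T,\\
B&=(\omega_b,\ K-e^{-\mu\sigma}\bar K) &&\text{on }\Sigma_T,\\
J_{ij}&=\gamma_{ij}-e^{2\sigma}q_{ij} &&\text{on }\Sigma_T .
\end{aligned}
\label{F}
\ee
Notice that $J$ is traceless. The linearization in $h$, at $h=\kappa=0$, is
\be
L_Th=\big(\Delta h;\ \omega,\ \delta K+\mu\bar K\delta\sigma;\ h_{ij}-2\delta\sigma\,\bar\gamma_{ij}\big),
\qquad \delta\sigma=\tfrac16\bar\gamma^{ij}h_{ij}.
\ee
We use the following result of Anderson \cite{anderson}; see also \cite{anhuang}. For $\mu=0$, this is an elliptic boundary value problem. It is Fredholm of index zero from $h\in C^{3,\alpha}$ to $(E,B,J)\in C^{1,\alpha}\times C^{2,\alpha}\times C^{3,\alpha}$. The term containing $\mu$ is of lower order, so the same holds for every complex $\mu$.

Call a real $\mu\ne3$ \emph{admissible} if $L_T$ is invertible. By scaling, this does not depend on $T$. We now show the following.

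\medskip\noindent
\emph{For every smooth convex region, all real $\mu$ outside a discrete set are admissible. For the ball, all $\mu>1$ other than $3$ are admissible.}
\medskip

Set $T=1$ and let $L_1h=0$. Then $h$ is smooth. The form $\omega$ is harmonic and vanishes on $\Sigma$, so it vanishes everywhere, and $h$ solves the linearized Einstein equations.

Suppose first that $\delta\sigma=0$, so that $h_{ij}=0$ and $\delta K=0$ on $\Sigma$. We may take $h$ real. We use an integral identity of the type found in \cite{miaotam}. Solve the coercive Dirichlet problem $\Delta\xi_b+\partial_b\partial_a\xi_a=-\partial_ah_{ab}$, with $\xi=0$ on $\Sigma$. Then $w_{ab}=h_{ab}+2\partial_{(a}\xi_{b)}$ is divergence free, and still has $w_{ij}=0$ and $\delta K=0$. With $u=w_{aa}$, the field equations and their trace are
\be
\Delta w_{ab}+\partial_a\partial_bu=0,\qquad \Delta u=0 .
\label{weq}
\ee
On $\Sigma$ we have $w_{nn}=u$, and we put $v_i=w_{ni}$. The vanishing of the divergence gives
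\[
(\partial_nw)_{nn}=-\bar\gamma^{ij}(\partial_iw)_{jn}=-D^iv_i-\bar Ku,\qquad
(\partial_nw)_{nj}=-\bar Kv_j-\bar K_{jk}v^k .
\]
Hence
\[
0=\delta K=\tfrac12\bar Ku-\bar\gamma^{ij}(\partial_iw)_{jn}+\tfrac12\bar\gamma^{ij}(\partial_nw)_{ij}
=\tfrac12(\partial_nu-D^iv_i).
\]
Contract (\ref{weq}) with $w$ and integrate by parts. The boundary term is
\[
\oint\big[u(\partial_nw)_{nn}+2v^j(\partial_nw)_{nj}+u\partial_nu+v^iD_iu\big].
\]
Inserting the preceding relations, and $\oint u\partial_nu=\int|\partial u|^2$, we get
\be
\int\big(|\partial w|^2+|\partial u|^2\big)
+\oint\big(\bar Ku^2+2\bar K|v|^2+2\bar K_{ij}v^iv^j\big)=0 .
\ee
By convexity $w$ is constant. It vanishes on all tangent planes of $\Sigma$, so $w=0$. Now $\omega=0$ says that $\xi$ is harmonic. Thus $\xi=0$ and $h=0$.

It remains to show that $\delta\sigma=0$. We use the Gauss constraint $R[\gamma]=\frac23K^2-\tilde K_{ij}\tilde K^{ij}$. On a sphere of radius $T$, its linearization for $\delta\gamma=2\delta\sigma\,\bar\gamma$ is
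\be
\delta K=-T\,(D^2+3/T^2)\,\delta\sigma .
\label{gauss}
\ee
For the ball, the boundary condition therefore requires each spherical harmonic of $\delta\sigma$ to obey $[\ell(\ell+2)-3+3\mu]\,\delta\sigma_\ell=0$. For $\mu>1$ this gives $\delta\sigma=0$.

For a general region, take $\mu$ not real. The symmetry of the second variation of the action implies, for any two linearized solutions,
\[
\oint(\delta_1\pi^{ij}\delta_2\gamma_{ij}-\delta_2\pi^{ij}\delta_1\gamma_{ij})=0 .
\]
When both variations of $\gamma$ are conformal, $\pi^{ij}\gamma_{ij}=-2\sqrt\gamma K$ reduces this to $\oint\sqrt{\bar\gamma}\,(\delta_1K\,\delta_2\sigma-\delta_2K\,\delta_1\sigma)=0$. Applied to $h$ and its complex conjugate, it gives
\be
{\rm Im}\,\mu\ \oint\sqrt{\bar\gamma}\,\bar K\,|\delta\sigma|^2=0 .
\ee
So $\delta\sigma$ vanishes on the closure of the nonempty set where $\bar K>0$. On the rest of $\Sigma$, convexity gives $\bar K_{ij}=0$, and the Gauss constraint gives $D^2\delta\sigma=0$. By the maximum principle $\delta\sigma=0$ there too.

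Thus $L_1$ is invertible for $\mu$ not real. It is a Fredholm operator depending analytically on $\mu$. By the analytic Fredholm theorem it is invertible outside a discrete set, as claimed. From now on $\mu$ is admissible, unless otherwise stated.

\subsection{An estimate uniform in the size}

We need a bound on $L_T^{-1}$ that does not deteriorate with $T$. This bound takes the place of the mass gap. Below, $C$ denotes constants independent of $T$, $\kappa$ and $G$.

Let $\rho(x)=1+\min_A|x-Tz_A|$. Fix a small $c_0>0$, and let $U_x$ be the part of $\R_T$ within distance $c_0\rho(x)$ of $x$. Define
\be
\|u\|_{k,\beta}=\sup_x\ \rho(x)^\beta\,\|u\|_{C^{k,\alpha}(U_x)},
\ee
where lengths in $U_x$ are measured in units of $\rho(x)$, and tensors are given by their Cartesian components. The same definition applies on $\Sigma_T$. Since $\rho\le CT$, the pieces of boundary in the sets $U_x$ are, in these units, graphs with uniformly bounded derivatives. In particular, $\|n\|_{k,0}$ and $\|\bar K_{ij}\|_{k,1}$ are bounded. Weights add under products, and a derivative raises the weight by one. Put
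\be
\|h\|_{X_\beta}=\|h\|_{3,\beta},\qquad
\|(E,B,J)\|_{Y_\beta}=\|E\|_{1,\beta+2}+\|B\|_{2,\beta+1}+\|J\|_{3,\beta}.
\ee
We claim that
\be
\|h\|_{X_\beta}\le C\,\|L_Th\|_{Y_\beta}\qquad\text{for each } 0<\beta<2 .
\label{uniform}
\ee

We use the $L^p$ and Schauder estimates for elliptic boundary value problems \cite{adn}. As $L_1$ has no kernel, the first of these reads
\[
\|h\|_{W^{2,p}(\R)}\le C\big(\|E\|_{L^p(\R)}+\|B\|_{W^{1,p}(\R)}+\|J\|_{W^{2,p}(\R)}\big).
\]
Here $(E,B,J)=L_1h$, and $B$ and $J$ are extended to the interior in any way. For $1<p<2$ define $p^*$ by $4/p^*=4/p-2$. The Sobolev inequality on $\R$, followed by a dilation, gives
\be
\|h\|_{L^{p^*}(\R_T)}\le C\,
\Big\|\,|E|+|\partial B|+\frac{|B|}T+|\partial^2J|+\frac{|\partial J|}T+\frac{|J|}{T^2}\Big\|_{L^p(\R_T)} ,
\label{Lp}
\ee
where now $(E,B,J)=L_Th$. The overall powers of $T$ cancel because of the choice of $p^*$.

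Let $y=L_Th$ have unit norm in $Y_\beta$. Extend its boundary components to the interior with the same weighted bounds, using a partition of unity on the sets $U_x$. The function on the right of (\ref{Lp}) is then at most $C\rho^{-\beta-2}$.

Fix a point $x$ and let $r=\rho(x)$. Let $\zeta$ be a cutoff equal to one within distance $r$ of the marked points, and to zero beyond distance $2r$, with $|\partial^k\zeta|\le Cr^{-k}$. Write $h=h_1+h_2$, where $L_Th_1=\zeta y$ and $L_Th_2=(1-\zeta)y$. Since $0<\beta<2$, we can choose
\[
1<p_1<\frac4{\beta+2}<p_2<2 .
\]
The $L^{p_1}$ norm of $\rho^{-\beta-2}$ on the support of $\zeta$, and its $L^{p_2}$ norm on the support of $1-\zeta$, are both dominated by $\rho\sim r$. Therefore (\ref{Lp}) gives
\be
\|h_j\|_{L^{p_j^*}}\le Cr^{4/p_j-\beta-2}=Cr^{4/p_j^*-\beta},\qquad j=1,2 .
\ee
Both exponents $p_j^*$ exceed two. By H\"older's inequality, the root mean square of $h$ within distance $2c_0r$ of $x$ is at most $Cr^{-\beta}$. In units of $r$, the local Schauder estimate bounds the $C^{3,\alpha}(U_x)$ norm of $h$ by this mean and by the local norms of $y$, which are also at most $Cr^{-\beta}$. Its constant is uniform, because the rescaled boundaries and coefficients are uniformly smooth. This proves (\ref{uniform}).

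\section{The Minkowski vacuum}

\subsection{The classical solution}

We allow $h$ and $\kappa$ to be complex. By inspection, the components of (\ref{F}) have the form
\be
E=a_1(h)\,\partial^2h+a_2(h)\,\partial h\,\partial h,\qquad
B=a_3(h,n)\,\partial h+a_4^{ij}(h,\kappa,n)\bar K_{ij},\qquad
J=a_5(h,\kappa,n).
\label{form}
\ee
The coefficients are analytic near $h=\kappa=0$ and do not depend on $T$. Moreover $a_4$ and $a_5$ vanish at $h=\kappa=0$. Write $F_T=L_Th+\mathcal N_T(h,\kappa)$. For $\beta\ge0$ and small $\|\kappa\|$, $\|h\|_{X_0}$, $\|\hat h\|_{X_0}$, the rules for weights give
\be
\begin{aligned}
\|\mathcal N_T(0,\kappa)\|_{Y_\beta}&\le C\|\kappa\|,\\
\|\mathcal N_T(h,\kappa)-\mathcal N_T(\hat h,\kappa)\|_{Y_\beta}
&\le C\big(\|h\|_{X_0}+\|\hat h\|_{X_0}+\|\kappa\|\big)\|h-\hat h\|_{X_\beta}.
\end{aligned}
\label{lip}
\ee

By (\ref{uniform}) and (\ref{lip}), there is $\eta>0$, independent of $T$, with the following property. For $\|h\|_{X_{7/4}}\le\eta$ and $\|\kappa\|\le\eta$, the map $h\mapsto-L_T^{-1}\mathcal N_T(h,\kappa)$ has Lipschitz constant at most $1/2$, both in $X_{7/4}$ and in $X_{3/4}$. If $\|\kappa\|<\epsilon$, with $\epsilon$ small and independent of $T$, it sends this ball of $X_{7/4}$ into itself. Hence $F_T=0$ has a unique solution $h_T[\kappa]$ in the ball, and
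\be
\|h_T[\kappa]\|_{X_{7/4}}\le C\|\kappa\| .
\label{bound}
\ee
The iteration starting from $h=0$ generates the tree graphs. It converges uniformly, so $h_T$ is analytic in $\kappa$. It is real for real $\kappa$. The Lipschitz bound also gives, for any $\hat h$ in the ball,
\be
\|h_T[\kappa]-\hat h\|_{X_{3/4}}\le C\,\|F_T(\hat h,\kappa)\|_{Y_{3/4}} .
\label{stability}
\ee

Let us check that $g_T=\delta+h_T$ is Ricci flat for real $\kappa$. The Bianchi identity applied to $E=0$ gives $\nabla^2\omega_a+R_{ab}\omega^b=0$, and $\omega$ vanishes on $\Sigma_T$. By (\ref{bound}), $|R_{ab}|\le C\epsilon\rho^{-2}$. Hardy's inequality, $\int u^2/|x|^2\le\int|\partial u|^2$ in $\mathbb R^4$, applied to $u=|\omega|$ around each marked point, then yields
\[
\int|\nabla\omega|^2=\int R_{ab}\omega^a\omega^b\le C\epsilon\int|\nabla\omega|^2 .
\]
For small $\epsilon$ this forces $\omega=0$, and so $R_{ab}=0$.

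The saddle point thus exists on a neighborhood of $\kappa=0$ that does not shrink with $T$. Its action $S_T$ is analytic, and (\ref{variation}) extends to complex $\kappa$ by analyticity.

\subsection{Relation between the two vacua}

The expressions (\ref{F}) make sense also on the half-space $t\le0$, with one marked point at the origin, $\bar\gamma=\delta$ and $\bar K_{ij}=0$. Call them $F_\infty$. They contain neither $\R$ nor $\mu$. The boundary conditions become
\be
\gamma=e^{2\sigma}(\delta+\kappa),\qquad K=0 .
\label{maximal}
\ee

The map $\Phi_A(t,\vec x)=(t+Tf_A(\vec x/T),\vec x)$ straightens the boundary (\ref{graph}). We use it within distance $2cT$ of $Tz_A$, where $c$ is a small fixed number and these neighborhoods are well separated. There
\be
|\partial\Phi_A-1|+|n-\partial_t|+\rho\,|\bar K_{ij}|\le C\rho/T ,
\label{straight}
\ee
and the same bound holds for all derivatives in units of $\rho$.

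Compose the components of $h_T$ with $\Phi_A^{-1}$. By (\ref{bound}) and the Arzel\`a--Ascoli theorem, the result converges along a sequence $T\to\infty$, in $C^3$ on compact subsets of the closed half-space. The limit $h_A$ solves $F_\infty(h_A,\kappa_A)=0$ and obeys $\|h_A\|_{X_{7/4}}\le C\|\kappa\|$. For real $\kappa$ it defines a Ricci-flat metric.

Conversely, let $h_A$ be \emph{any} solutions of $F_\infty(h_A,\kappa_A)=0$ with $\|h_A\|_{X_{7/4}}\le\eta'$. As is usual in gluing constructions, form the approximate solution
\be
\hat h=\sum_A\chi\big(|x-Tz_A|/cT\big)\ h_A\circ\Phi_A ,
\ee
where $\chi$ is smooth, equal to one below $1$ and to zero above $2$. For $\eta'$ small and fixed, $\|\hat h\|_{X_{7/4}}\le\eta$.

Within distance $cT$ of $Tz_A$, compare $F_T(\hat h,\kappa)$ with $F_\infty(h_A,\kappa_A)\circ\Phi_A=0$. By (\ref{form}), the difference comes only from the quantities in (\ref{straight}) and their derivatives. Every term in it also contains a factor $h_A$ or $\kappa_A$, possibly differentiated. It therefore obeys the bounds defining $Y_{7/4}$, with an extra factor $C\rho/T$. In the rest of $\R_T$, the quantity $F_T(\hat h,\kappa)$ obeys the bounds defining $Y_{7/4}$ because $\hat h$ is bounded in $X_{7/4}$. There the extra factor can be inserted freely, since $\rho/T\ge c$. Thus $\|F_T(\hat h,\kappa)\|_{Y_{3/4}}\le C/T$, and (\ref{stability}) gives
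\be
\|h_T[\kappa]-\hat h\|_{X_{3/4}}\le C/T .
\label{compare}
\ee

This shows that every small solution on the half-space is the local limit of $h_T$. Such a solution is therefore unique, and we call it $h_\infty[\kappa_A]$. We decrease $\epsilon$ so that the limits found above lie well within the ball of radius $\eta'$. Being the unique small solution of $F_\infty=0$, the field $h_\infty[\kappa_A]$ does not depend on $\R$, on $\mu$, or on the data in the other balls. It is analytic in $\kappa_A$ on compact sets, as a uniform limit of analytic functions.

For a single tensor $\kappa$, define
\be
\Psi_M[\kappa]=e^{-S_M[\kappa]},\qquad
S_M[\kappa]=\frac1{16\pi G}\int_0^1d\tau\int d^3x\ \big(\sqrt\gamma\,e^{2\sigma}K^{ij}\big)\big|_{h_\infty[\tau\kappa]}\ \kappa_{ij}.
\label{SM}
\ee
By (\ref{straight}) and (\ref{compare}), the momentum $\Pi^{ij}$ in each unit ball differs from its half-space value by at most $C/T$. Integrating (\ref{variation}) along the path $\tau\kappa$, we obtain our main result.

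\medskip\noindent
\emph{Let $\R$ be a smooth convex region with $N$ marked boundary points, and let $\mu$ be admissible. There are $\epsilon,C,T_0>0$ such that, for $T\ge T_0$ and $\|\kappa\|<\epsilon$, the saddle point $g_T[\kappa]$ exists and}
\be
\Big|\,S_T[\kappa_1,\dots,\kappa_N]-\sum_{A=1}^N S_M[\kappa_A]\,\Big|\le\frac{C}{GT}.
\label{main}
\ee
\emph{The functional $S_M$ is analytic, and is independent of the region, the marked points and $\mu$.}
\medskip

This is equation (\ref{intro}). With one ball on a sphere it gives the vacuum functional. With one ball on each base of a rounded cylinder it gives the product $|0_M\rangle\otimes\langle0_M|$ anticipated in \cite{cdort}, since $\Psi_M$ is real.

\subsection{How large must the region be?}

Let $S^{(k)}$ be the term of degree $k$ in $\kappa$, that is, the $k$-graviton term. Since (\ref{main}) holds on a complex ball, Cauchy's estimate gives
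\be
\Big|S_T^{(k)}[\kappa]-\sum_AS_M^{(k)}[\kappa_A]\Big|\le\frac C{GT}\Big(\frac{\|\kappa\|}{\epsilon}\Big)^k
\ee
for all $k$, with a single constant.

The rate cannot be improved in general. On the sphere, with $N=1$ and $\mu>1$, equation (\ref{variation}) gives
\be
S_T^{(1)}[\kappa]=-\frac{\mu}{8\pi G(\mu-3)\,T}\oint\sqrt{\bar\gamma}\,\tr\kappa ,
\ee
whereas $S_M^{(1)}=0$. The exponential convergence found in \cite{cdort} for a massive field between two planes does not carry over to the gravitational sphere.

Flat faces do better. If $\Sigma$ is flat near each marked point, as for the cylinder, then $\Phi_A$ is the identity and $F_T(\hat h,\kappa)$ vanishes within distance $cT$ of these points. The same proof, with any $0<\beta'<7/4\le\beta<2$ in place of $3/4$ and $7/4$, then gives an error $CT^{\beta'-\beta}/G$. Every power of $1/T$ smaller than two is obtained in this way, with $\epsilon$ and $C$ depending on the power.

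\subsection{Properties of the vacuum}

We now verify that $\Psi_M$ is the Minkowski vacuum. Here $\kappa$ is a single real and smooth tensor, so $h=h_\infty[\kappa]$ is smooth by elliptic regularity. With $r=|x|$, we have $\partial^kh=O(r^{-7/4-k})$ for $k\le3$. A prime denotes the part of a geometric quantity that is linear in $h$. In particular,
\be
K'_{ij}=\tfrac12(\partial_th_{ij}-\partial_ih_{tj}-\partial_jh_{ti}).
\label{Klin}
\ee

\emph{Constraints.} The momenta converge uniformly, so the limit of (\ref{variation}) is
\be
\delta S_M=\frac1{16\pi G}\int d^3x\,\sqrt\gamma\,e^{2\sigma}K^{ij}\delta\kappa_{ij}.
\label{dSM}
\ee
The Gauss and Codazzi equations give
\be
K=0,\qquad D_iK^{ij}=0,\qquad R[\gamma]+K_{ij}K^{ij}=0 .
\label{constraints}
\ee
By the first two, $S_M$ is invariant under infinitesimal Weyl transformations and diffeomorphisms supported in the ball. At leading order, the momentum of the state $e^{-S_M}$ is $i$ times the gradient of $S_M$. The corresponding Lorentzian extrinsic curvature is $iK_{ij}$, and for it (\ref{constraints}) are the exact Lorentzian constraints on a maximal slice.

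\emph{The free limit.} Let $\dot h$ be the derivative of $h_\infty[\tau\kappa]$ at $\tau=0$. It is harmonic, and by Cauchy's estimate it has the same decay as $h$. Its boundary values are square integrable, and its spatial Fourier modes are proportional to $e^{|\vec k|t}$. By (\ref{constraints}), $K'_{ij}[\dot h]$ is transverse and traceless (TT). We may therefore project (\ref{Klin}) on its TT part. On the boundary, $\dot h_{ij}-\kappa_{ij}$ is a pure trace, so $K'_{ij}=\frac12|\vec k|\,\kappa^{TT}_{ij}$. Then (\ref{SM}) gives
\be
S_M[\kappa]=\frac1{64\pi G}\int\frac{d^3k}{(2\pi)^3}\ |\vec k|\ |\kappa^{TT}_{ij}(\vec k)|^2+O(\|\kappa\|^3/G).
\ee
The first term is the exponent of the free graviton vacuum \cite{kuchar,hartle}, with its normalization.

\emph{Poincar\'e charges.} The linearized Einstein tensor $G'_{ab}$ is identically conserved. As the metric is Ricci flat, $G'_{ab}$ equals a sum of terms at least quadratic in $h$, and is $O(r^{-11/2})$. Let $H_r$ be the hemisphere of radius $r$ in the half-space. For any vector field $\xi=O(r)$, the flux of $G'_{ab}\xi^b$ through $H_r$ is $O(r^{-3/2})$. If $\xi$ is one of the ten Killing vectors of $\mathbb R^4$, this current is conserved, and so
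\be
\lim_{r\to\infty}\int_{t=0,\,|\vec x|<r}d^3x\ G'_{tb}\,\xi^b=0 .
\label{charges}
\ee
With $P_{ij}=K'_{ij}-\delta_{ij}K'$, we have
\be
G'_{tt}=-\tfrac12(\partial_i\partial_jh_{ij}-\partial_i\partial_ih_{jj}),\qquad G'_{ti}=\partial_jP_{ij}.
\label{Glin}
\ee
Also $P_{ij}=K_{ij}+O(r^{-9/2})$. After integration by parts, the integrals (\ref{charges}) are, up to constant factors, the surface integrals for energy, momentum, angular momentum and center of mass \cite{rt}. \emph{All ten charges vanish, for every $\kappa$.} In particular, $S_M$ solves the nonlinear Hamilton--Jacobi equation with zero ADM energy, which is the leading order of $H\Psi_M=0$.

\emph{Positivity.} The half-space problem is scale covariant. By uniqueness, the solution for $\kappa(\vec x/\lambda)$ is $h(x/\lambda)$, when $\lambda\le1$ is close to one. Then (\ref{SM}) gives $S_M[\kappa(\cdot/\lambda)]=\lambda^2S_M[\kappa]$. Differentiate at $\lambda=1$, using (\ref{dSM}) with $\delta\kappa=-x^i\partial_i\kappa$. Let $Z=x^i\partial_i$. By (\ref{constraints}),
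\[
e^{2\sigma}K^{ij}\,x^k\partial_k\kappa_{ij}=K^{ij}\mathcal L_Z\gamma_{ij}=2D_i(K^{ij}Z_j).
\]
Therefore, for every $r>1$,
\be
S_M[\kappa]=-\frac1{16\pi G}\oint_{|\vec x|=r}K_{ij}Z^i\nu^j\,dA ,
\label{flux}
\ee
where $\nu$ is the outward normal.

Let $M_a=\partial_bh_{ab}-\partial_ah_{bb}$. The mass of the four-dimensional half-space is
\be
m=\lim_{r\to\infty}\Big(\int_{H_r}M_a\nu^a-\oint_{|\vec x|=r}h_{tj}\nu^j\Big).
\ee
It should not be confused with the ADM energy of the three-dimensional boundary. Almaraz, Barbosa and de Lima have proved the following (Theorem 1.1 of \cite{abl}, in dimension four). Suppose that $|h|+r|\partial h|+r^2|\partial^2h|=O(r^{-\beta})$ with $\beta>1$, and that the scalar curvature and the boundary mean curvature are nonnegative and integrable. Then $m\ge0$, with equality only for the Euclidean half-space. Our metric meets these hypotheses.

We relate $m$ to (\ref{flux}) through the Einstein tensor, in the manner of \cite{lgm}. Since $\partial_aM_a=R'=-G'_{aa}$, the vector $V_a=G'_{ab}x^b+M_a$ is divergence free. On $t=0$, equations (\ref{Klin}) and (\ref{Glin}) give
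\[
G'_{ti}x^i=\partial_j(P_{ij}x^i)+2K',\qquad M_t=-2K'-\partial_jh_{tj},
\]
so that $V_t=\partial_j(P_{ij}x^i-h_{tj})$. Apply Gauss's theorem to a large half-ball. The flux of $G'_{ab}x^b$ through $H_r$ tends to zero, and we are left with $m=-\lim\oint P_{ij}x^i\nu^j$. This integral differs from the one in (\ref{flux}) by $O(r^{-3/2})$. Hence
\be
\Psi_M[\kappa]=e^{-m/16\pi G}\le1 .
\label{mass}
\ee
This is a half-space counterpart of the positive action theorem \cite{sy}.

\emph{Equality holds if and only if $q=\delta+\kappa$ is conformally flat.} If $m=0$, the half-space is Euclidean, so $\gamma$ is flat and $q$ is conformally flat. Conversely, let $q$ be conformally flat. Add the point at infinity. By Kuiper's theorem \cite{kuiper}, a closed, simply connected, conformally flat manifold is conformal to the round sphere. So there is a conformal diffeomorphism from $(\mathbb R^3,q)$ to $(\mathbb R^3,\delta)$. By Liouville's theorem it is a similarity outside the unit ball. Thus $Z$ extends from the outside to a conformal Killing field of $\gamma$ on all of $\mathbb R^3$, and the flux (\ref{flux}) vanishes by (\ref{constraints}). The maximum of $\Psi_M$ is therefore reached exactly on the data that describe flat space.

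\subsection{Why not fix the metric?}

Take the sphere, with $N=1$, and impose $\gamma=q$ as in \cite{cdort}. The action then has $\Theta=1$. Let $q=e^{2\tau\psi}\bar\gamma$, where $\psi\ne0$ is a fixed smooth function supported in the unit ball. By (\ref{BY}), any smooth family of saddle points through the flat ball, or any formal power series solution, satisfies
\[
\frac{dS_T}{d\tau}=-\frac1{4\pi G}\oint\sqrt\gamma\,K\psi .
\]
The first-order change of $K$ is fixed by (\ref{gauss}), with $\delta\sigma=\psi$. Since $\bar K=3/T$,
\be
\frac{d^2S_T}{d\tau^2}\Big|_{\tau=0}=-\frac1{4\pi G}\oint\sqrt{\bar\gamma}\,\Big(T\,|D\psi|^2+\frac6T\,\psi^2\Big).
\label{diverge}
\ee
The metric in the unit ball converges as $T\to\infty$, but (\ref{diverge}) tends to $-\infty$. \emph{No estimate like (\ref{main}) can hold with the metric fixed.} Replacing $e^{-S_T}$ by $e^{iS_T}$ only turns the growth into an oscillation of diverging frequency. The cause is the Hamiltonian constraint, which on a flat boundary restricts the linearized metric itself \cite{anderson,witten}. In (\ref{bc}) the conformal factor is left free to solve it.

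York's data, $\mu=0$, fail on the sphere for a different reason. The round ball is known to be degenerate for these data, because of its conformal Killing fields \cite{anhuang}. Equation (\ref{mass}) turns this degeneracy into an obstruction. Since $K$ is constant, $\tilde K_{ij}$ is divergence free for any Ricci-flat filling. Let $Z_T$ be the projection of $-T\partial_t$ on $\Sigma_T$. It is a conformal Killing field of $\gamma$ outside the unit ball, and near the ball it equals $\sqrt{1-|\vec x|^2/T^2}\;Z$. Integrating over the compact part of $\Sigma_T$ outside the surface $|\vec x|=2$, we find that the flux of $\tilde K_{ij}Z_T^i$ through this surface is zero.

Suppose that $\gamma_{ij}$ and $K_{ij}$ converged locally uniformly, along some sequence $T\to\infty$, to their values for $h_\infty[\kappa]$. Then (\ref{flux}) would give $S_M[\kappa]=0$. Hence, \emph{unless $\delta+\kappa$ is conformally flat, no sequence of saddle points with these data approaches the vacuum saddle point.}

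\section{Conclusions}

We have derived the Minkowski vacuum from finite-region amplitudes in nonlinear general relativity, at leading order in $\hbar$. The results are these.

\begin{itemize}
\item[(i)] For any smooth convex region and all but a discrete set of $\mu$, the boundary problem (\ref{bc}) has a Ricci-flat solution for small local deformations. The allowed size of the deformations does not depend on the size of the region.

\item[(ii)] The amplitude converges to a product of copies of one functional $\Psi_M$, as in equation (\ref{main}). This proves, at tree level and in the variables (\ref{bc}), the relation between the two vacua proposed in \cite{cdort}.

\item[(iii)] The convergence holds for all graviton numbers at once. Its rate is $1/T$, which is optimal for the sphere.

\item[(iv)] The functional $\Psi_M$ extends the free graviton vacuum to the nonlinear theory. It satisfies the constraints, carries no Poincar\'e charge, and is peaked on flat space.

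\item[(v)] On the sphere, the construction fails if one fixes the metric, and also if one fixes York's data with constant mean curvature.
\end{itemize}

Several problems are left open. We have not treated large deformations or loop corrections, and we have not shown that our saddle point dominates the sum over geometries. For spinfoams, (\ref{diverge}) suggests that the large boundary should not be put in an eigenstate of the metric. It would be useful to construct spin network states that implement (\ref{bc}). The functional (\ref{SM}) would then provide a test of their amplitudes at every order in the number of gravitons.

\end{document}
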